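\documentclass[11pt]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\title{Webs on the three-sphere and on circle bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $d$ the three-sphere carries $d$ foliations by surfaces that are in general position at every point. We then determine all closed orientable 3-manifolds that carry such a $d$-web, $d\geq4$, with a nontrivial infinitesimal symmetry. They are the circle bundles over the sphere and the torus and, for $d=4$ only, the circle bundles over surfaces of higher genus. We also construct $d$-webs on all orientable torus bundles.
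\end{abstract}

\maketitle

\section{Introduction}
Webs of surfaces go back to the school of Blaschke \cite{BB,Ch}, and their one-parameter versions, the Veronese webs, arise in bi-Hamiltonian and Einstein--Weyl geometry \cite{DK,GZ}. A \emph{$d$-web} on a 3-manifold $M$ is a collection of smooth codimension one foliations $\FF_1,\ldots,\FF_d$ whose local defining forms satisfy
\[
\omega_i\wedge\omega_j\wedge\omega_k\neq0
\]
at every point, for all distinct $i,j,k$. The classical theory is local, and it begins at $d=4$ because all 3-webs in dimension three are locally equivalent. Here we ask which closed manifolds carry a web without singularities.

For $d=3$ the answer is known. Such webs, called total foliations, were constructed on circle bundles by Tischler \cite{Ti} and on all closed orientable 3-manifolds by Hardorp \cite{Ha}. Asaoka, Dufraine and Noda realized them in every homotopy class of frames \cite{ADN}. For $d\geq4$ there are homogeneous examples on $T^3$, $S^2\times S^1$ and compact quotients of $PSL(2,\R)$, and Nishimori studied the special class of octahedral webs on closed manifolds \cite{Ni}. To our knowledge, it has not been known whether the three-sphere carries even a 4-web. Our first result shows that it carries webs with any number of foliations.

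\begin{theorem}\label{sphere}
Let $\ell=|z|^2-|w|^2$ on $S^3\subset\C^2$. Given $K>0$ and a smooth function $\rho$, flat at $0$, with $s\rho(s)>0$ for $s\neq0$, consider the Reeb foliation defined by
\[
\omega=\begin{cases}K\,d\ell+\rho(\ell)\,d\arg z,&\ell\geq0,\\ K\,d\ell+\rho(\ell)\,d\arg w,&\ell\leq0.\end{cases}
\]
For every $d$ one can choose $K$, $\rho$ and $U_1,\ldots,U_d\in SU(2)$ so that the forms $U_j^*\omega$ define a $d$-web on $S^3$.
\end{theorem}

Smoothness cannot be improved to analyticity, since $S^3$ has no analytic codimension one foliation \cite{Hae}. The webs of Theorem \ref{sphere} are preserved by the Hopf flow. Call a web \emph{symmetric} if some nontrivial flow preserves each of its foliations. For symmetric webs the existence problem has the following complete solution.

\begin{theorem}\label{class}
Let $d\geq4$. A closed connected orientable 3-manifold carries a symmetric $d$-web if and only if it is the total space of a principal circle bundle over a closed orientable surface of genus $g$, where
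\[
g\leq1\qquad\text{or}\qquad d=4.
\]
In these cases the web can be chosen invariant under the circle action.
\end{theorem}

Thus the Euler number of the bundle is never an obstruction, while negative Euler characteristic of the base allows four invariant foliations and forbids a fifth. We do not decide whether every closed orientable 3-manifold carries a 4-web when no symmetry is required.

Two sections follow. In Section \ref{sec:circle} we prove both theorems. The constructions place all the curvature of a circle bundle on vertical torus leaves, a classical device modelled on the Reeb foliation. The obstruction comes from computing the index of a vector field in two ways on an isolating block, in the spirit of \cite{CE}.

In Section \ref{sec:torus} we treat torus bundles and deduce that 4-webs occur on closed manifolds of seven of the eight Thurston geometries.

\section{Webs on circle bundles}\label{sec:circle}
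Two observations will be used repeatedly. On a closed manifold, general position is a $C^0$-open condition on the defining forms. Also, any 1-form
\begin{equation}\label{int}
df+h(f)\gamma,\qquad d\gamma=0,
\end{equation}
satisfies the Frobenius condition, whatever the function $h$.

\medskip
\noindent{\em Proof of Theorem \ref{sphere}.}
Let $\pi\colon S^3\to S^2\subset\R^3$ be the Hopf map, $T$ the generator of the action $(z,w)\mapsto e^{it}(z,w)$, and $\alpha$ the $U(2)$-invariant connection form. For $U\in SU(2)$ we have $U^*\ell=\ell_U\circ\pi$, where $\ell_U$ is a linear form of norm one on $\R^3$. Every linear form of norm one arises in this way. Choose $U_1,\ldots,U_d$ so that any three of the $\ell_{U_j}$ are independent.

The form $d\arg z$ is smooth near $\{\ell\geq0\}$, the form $d\arg w$ is smooth near $\{\ell\leq0\}$, and $\rho$ is flat at $0$. Hence $\omega$ is smooth, and it is integrable by \eqref{int}. Both angular forms equal $1$ on $T$, so
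\[
\omega=K\,d\ell+\rho(\ell)\alpha+b,\qquad b(T)=0,
\]
where $b$ does not depend on $K$.

For $q\in S^3$ put $p=\pi(q)$, and define an isomorphism
\[
\Phi_q\colon\R^3=T_pS^2\oplus\R p\to T_qS^3,\qquad v+\tau p\mapsto K^{-1}\tilde v+\tau T,
\]
where $\tilde v$ is the horizontal lift of $v$. Then
\[
(U^*\omega)\bigl(\Phi_q(v+\tau p)\bigr)=\ell_U(v)+\tau\rho(\ell_U(p))+K^{-1}(U^*b)(\tilde v).
\]
Consequently
\[
\|U^*\omega\circ\Phi_q-\ell_U\|\leq\sup_{|s|\leq1}|\rho(s)-s|+C/K,
\]
with $C$ depending only on $\rho$. Choose first $\rho$ uniformly close to the identity, and then $K$ large. Any three of the forms $U_j^*\omega$ are then independent at every point. \hfill$\Box$

\medskip
Now let $\pi\colon M\to\Sigma$ be any principal circle bundle over a closed connected orientable surface, with generator $T$ and a connection form $\alpha$. We identify forms on $\Sigma$ with their pullbacks. An invariant 1-form can be written as $\omega=\beta+x\alpha$, with $\beta$ and $x=\omega(T)$ defined on $\Sigma$, and
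\begin{equation}\label{frob}
\omega\wedge d\omega=\alpha\wedge\bigl(\beta\wedge dx+x\,d\beta+x^2d\alpha\bigr).
\end{equation}

\begin{definition}
The \emph{vertical set} of the invariant foliation $\ker\omega$ is the set $\{x=0\}\subset\Sigma$.
\end{definition}

\begin{lemma}\label{twist}
Suppose that invariant forms $\beta_j+x_jdt$ define a $d$-web on $\Sigma\times S^1$ and that every vertical set has nonempty interior. Then every principal circle bundle over $\Sigma$ carries an invariant $d$-web.
\end{lemma}
\begin{proof}
For each $j$ choose a 2-form supported in $\{x_j=0\}$ with the same integral as $d\alpha$. It is the curvature of a connection $\alpha_j=\alpha+b_j$, where $b_j$ is a 1-form on $\Sigma$. Put $\omega_j=K\beta_j+x_j\alpha_j$.

By hypothesis $\beta_j\wedge dx_j+x_jd\beta_j=0$, and by construction $x_j^2d\alpha_j=0$. So $\omega_j$ is integrable by \eqref{frob}. As $K\to\infty$,
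\[
\omega_i\wedge\omega_j\wedge\omega_k=K^2\bigl(x_i\beta_j\wedge\beta_k+x_j\beta_k\wedge\beta_i+x_k\beta_i\wedge\beta_j\bigr)\wedge\alpha+O(K).
\]
The bracket vanishes nowhere, because the original forms define a web.
\end{proof}

For bases of higher genus we start from the coordinate web on a light cone and blow up the rays along which it degenerates.

\begin{lemma}\label{genus2}
On the closed orientable surface $\Sigma$ of genus two there are smooth maps $\theta_1,\ldots,\theta_4\colon\Sigma\to\R/2\pi\Z$, each attaining the value $0$, such that the forms $d\theta_j+\sin\theta_j\,dt$ define a 4-web on $\Sigma\times S^1$.
\end{lemma}
\begin{proof}
Let $N$ be the future light cone, without its vertex, in Minkowski space $\R^{3,1}$, and let $S$ be the sphere of its rays. Choose a basis of future-directed vectors with $e_1,e_2,e_3$ null and $e_4$ timelike. Let $X_1,\ldots,X_4$ be the dual coordinates, and let $p_i\in S$ be the ray of $e_i$ for $i\leq3$. Recall that two causal vectors are orthogonal only if they are null and proportional.

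The three differentials $dX_j$, $j\neq l$, are dependent on $T_vN=v^\perp$ exactly when $e_l\in v^\perp$. Therefore the $X_j$ define a 4-web on the complement $N^\circ$ of the three rays $p_i$.

For $i\leq3$ choose a null vector $e_i'$ with $\langle e_i,e_i'\rangle=-\frac12$, and let $E_i$ be the spacelike plane orthogonal to $e_i$ and $e_i'$. Choose a smooth section $v\colon S\to N$ which near $p_i$ is given by
\[
v=e_i+w+|w|^2e_i',
\]
where $w\in E_i$ is a local coordinate on $S$. Choose also a positive smooth function $r_0$ on $S^\circ=S\setminus\{p_1,p_2,p_3\}$ that equals $|w|$ near each $p_i$.

Take two copies $S_+,S_-$ of $S^\circ$ and join them by three annuli
\[
\{(r,u): |r|<\eta,\ u\in E_i,\ |u|=1\},\qquad i=1,2,3,
\]
identifying $(r,u)$, $r\neq0$, with the point $w=ru$ of $S_{\operatorname{sign}r}$. The resulting closed surface $\Sigma$ has Euler characteristic $-2$. It is oriented by giving $S_+$ and $S_-$ opposite orientations, so it has genus two. The coordinates $r$ extend to one smooth function on $\Sigma$, equal to $\pm r_0$ on $S_\pm$.

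Set $f_j=X_j(v)/r$. On the $i$-th annulus,
\[
f_j=X_j(u+re_i')\quad(j\neq i),\qquad \frac1{f_i}=\frac r{1+rX_i(u)+r^2X_i(e_i')}.
\]
Hence each $f_j$ is a smooth map $\Sigma\to\R P^1$. It vanishes somewhere, since on the circle $r=0$ of an annulus with $i\neq j$ it is linear in $u$. Put $\theta_j=2\arctan f_j$. The form $d\theta_j+\sin\theta_j\,dt$ is a nonzero multiple of $d(e^tf_j)$ where $f_j\neq\infty$, and of $d(e^{-t}/f_j)$ where $f_j\neq0$. It remains to check general position, which we do on $\Sigma\times\R$.

On $S_\pm\times\R$, the functions $e^tf_j$ are the pullbacks of $\pm X_j$ by the diffeomorphism $e^tv/r_0$ onto $N^\circ$. So they are in general position there.

Along $r=0$ in the $i$-th annulus, the map
\[
(r,u,t)\mapsto e^t(u+re_i')\in\R^{3,1}/\R e_i
\]
is a local diffeomorphism, and the $X_j$ with $j\neq i$ are coordinates on its target. This settles the triple of indices that omits $i$.

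Consider finally a triple $(i,j,k)$, and let $l$ be the fourth index. Along $r=0$ we have $d(e^{-t}/f_i)=e^{-t}dr$, and $e^tu\in E_i$ is a coordinate on this hypersurface. So it suffices to show that $X_j$ and $X_k$ are independent on $E_i$. A vector in their common kernel has the form $ae_i+be_l$. If it lies in $E_i$, then orthogonality to $e_i$ gives $b=0$, and orthogonality to $e_i'$ gives $a=0$.
\end{proof}

The next lemma shows that no such construction exists for five foliations. It makes no regularity assumption on the vertical sets.

\begin{lemma}\label{five}
If a principal circle bundle $\pi\colon M\to\Sigma$ over a closed connected orientable surface carries an invariant 5-web, then $\chi(\Sigma)\geq0$.
\end{lemma}
\begin{proof}
{\em Step 1: a vector field on the base.}
We have $T^*M=L_1\oplus L_2\oplus L_3$, where $L_j$ is the conormal bundle of $\FF_j$. The bundles $L_4$ and $L_5$ project isomorphically onto each summand. Since $M$ is orientable, all $L_j$ are trivial, and averaging gives invariant defining forms $\omega_j$.

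Five points of $\R P^2$, no three of them collinear, lie on a smooth conic. So, after renumbering and changing signs, at one point of $M$ the $\omega_j$ are positive multiples of $(1,\cos\la_j,\sin\la_j)$ in a suitable basis, with $0\leq\la_1<\dots<\la_5<2\pi$. By connectedness there is an invariant volume form $\mu$ with respect to which
\begin{equation}\label{cyc}
\omega_i\wedge\omega_j\wedge\omega_k>0\quad\text{for all cyclically ordered }i,j,k\in\Z/5.
\end{equation}
Orient $\Sigma$ so that a positive area form wedged with $\alpha$ is a positive multiple of $\mu$.

The invariant vector field $V$ given by $\iota_V\mu=\sum_j\omega_j\wedge\omega_{j+1}$ satisfies $\omega_k(V)>0$ for all $k$. After a small invariant perturbation, $Y=\pi_*V$ has isolated zeros. Rescale the forms so that $\omega_j(V)=1$, and put
\[
x_j=\omega_j(T),\qquad Z_j=\{x_j=0\},\qquad \Omega_\pm=\{\pm x_j>0\text{ for all }j\}.
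\]
At a zero of $Y$ the vectors $V$ and $T$ are proportional, so all zeros lie in $\Omega_+\cup\Omega_-$. Reversing the circle action exchanges these two sets. By the Poincar\'e--Hopf theorem, it therefore suffices to show that the total index of $Y$ in $\Omega=\Omega_+$ is nonnegative.

By \eqref{cyc}, at each point the $\omega_j$ are the consecutive vertices of a convex pentagon in the affine plane $\{\omega(V)=1\}$. A nonzero affine function that is nonnegative on this pentagon cannot vanish at two nonadjacent vertices. By compactness there is $\delta>0$ such that
\begin{equation}\label{adj}
\text{at any point of }\overline\Omega,\quad x_j,x_k<\delta\ \Longrightarrow\ k-j\in\{-1,0,1\}\pmod 5.
\end{equation}

{\em Step 2: the vertical sets.}
In a foliation chart for $\FF_j$, the field $T$ projects to the space of plaques. Hence $\pi^{-1}(Z_j)$ is a union of leaves. Over $Z_j$ the covector $\omega_j$ annihilates $T$, so it is a covector on $\Sigma$, and $\omega_j(Y)=1$.

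Pulling $\FF_j$ back by a local section of $\pi$, we obtain near each point of $Z_j$ a function $h_j$ with the following properties: $Yh_j>0$; the set $Z_j$ is a union of level curves of $h_j$; and along $Z_j$ the differential $dh_j$ is a positive multiple of $\omega_j$. We call these level curves the plaques of $Z_j$. By general position, plaques of different vertical sets cross transversally, and no point lies in three vertical sets.

{\em Step 3: a block.}
Let $\phi_s$ be the flow of $Y$. For small $\eps>0$ put
\[
B=\{p\in\Sigma:\phi_s(p)\in\Omega\text{ for all }|s|<\eps\}.
\]
If an orbit crosses a plaque, then so do all nearby orbits, at nearby times. Hence $B$ is compact. Its interior contains all zeros of $Y$ in $\Omega$.

Let $p\in B$ and suppose that $q=\phi_\eps(p)\in Z_j$. Normalize $h_j(q)=0$. The orbit of $p$ avoids $Z_j$ just before reaching $q$, so near $q$ the set $Z_j$ lies in $\{h_j\geq0\}$. Thus, for $p'$ near $p$, avoiding $Z_j$ at times slightly less than $\eps$ is equivalent to
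\[
h_j(\phi_\eps(p'))\leq0.
\]
Call this an \emph{exit} constraint of colour $j$. In the same way, if $\phi_{-\eps}(p)\in Z_j$, we obtain an \emph{entrance} constraint $h_j(\phi_{-\eps}(p'))\geq0$ of colour $j$. Near $p$, the set $B$ is defined by these finitely many constraints.

The constraints involve only plaques that are isolated on one side, and a finite atlas contains countably many of those. Apply Sard's theorem to the transit times between two such plaques. It shows that, for almost every $\eps$, an exit constraint and an entrance constraint active at the same point have independent differentials. The same holds for two constraints of the same kind, by Step 2. Three constraints can be active together only if a crossing point of two of these plaques reaches a third one in time $\pm2\eps$. This excludes countably many values of $\eps$.

For the remaining values, $B$ is a compact surface with convex corners. Each edge has a colour and is either an exit edge or an entrance edge for $Y$. We take $\eps$ so small that $x_j<\delta$ on every edge of colour $j$.

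{\em Step 4: two computations of the index.}
Let $R$ be a component of $B$, and let $w$ be the total index of $Y$ in $R$. We prove that $w\geq0$.

Over $\Omega$ put $a_j=\omega_j/x_j$. These covectors lie in the affine plane $\{a(T)=1\}$, which is modelled on $T_p^*\Sigma$. By \eqref{cyc} they are the vertices of a convex pentagon, in counterclockwise order. The normal fan of this pentagon lets us identify the circle of directions in $T_p\Sigma$ with $\R/5\Z$, continuously in $p\in\Omega$ and preserving orientation. We do this so that the directions maximized at the vertex $a_j$ form the interval $[j-\frac12,j+\frac12]$. In particular, $w=0$ if $R$ has no boundary. Assume from now on that $\partial R\neq\emptyset$.

Call a corner \emph{mixed} if it joins an exit edge to an entrance edge, and let $m$ be the number of mixed corners of $R$. After rounding the corners, $Y$ has one exterior tangency for each mixed corner and no other tangencies with the boundary. The Poincar\'e--Morse index formula \cite{Mo} gives
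\begin{equation}\label{first}
w=\chi(R)-\frac m2\leq1-\frac m2.
\end{equation}

On the other hand, let $\vartheta\in\R/5\Z$ be the direction of $Y$. Its net change along the oriented boundary of $R$ is $5w$. Since
\[
(a_k-a_l)(Y)=\frac1{x_k}-\frac1{x_l},
\]
the vector $Y$ is maximized at a vertex $a_k$ for which $x_k$ is smallest. By \eqref{adj}, on an edge of colour $j$ this $k$ is one of $j-1,j,j+1$. Hence $\vartheta$ stays within $\frac32$ of $j$ on that edge.

Lift $\vartheta$ to $\R$ along a boundary component, and lift the colours to the integers within $\frac32$ of it. At a corner the lifted colour jumps by at most $3$ in absolute value. By \eqref{adj} the jump is congruent to $-1$, $0$ or $1$ modulo $5$, so it equals one of these numbers. The sum of all the jumps is $5w$.

We claim that the jump is $+1$ at every corner that is not mixed. Such a corner is carried by $\phi_\eps$ or $\phi_{-\eps}$ to a point $q\in Z_j\cap Z_{j+1}\cap\overline\Omega$. The outer conormals of the two edges are carried to positive multiples of $\omega_j,\omega_{j+1}$, or of $-\omega_j,-\omega_{j+1}$. At $q$ we have $x_{j+2}>0$ and
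\[
\omega_j\wedge\omega_{j+1}\wedge\omega_{j+2}=x_{j+2}\,\omega_j\wedge\omega_{j+1}\wedge\alpha.
\]
So $\omega_j\wedge\omega_{j+1}$ is positive on $\Sigma$. The outer conormal turns counterclockwise at a convex corner. Therefore the edge of colour $j$ comes first, which proves the claim.

It follows that $5w\geq-m$. Together with \eqref{first} this gives $5w\geq2w-2$. As $w$ is an integer, $w\geq0$.
\end{proof}

\noindent{\em Proof of Theorem \ref{class}.}
We begin with existence. Let $\rho_0$ be a smooth function that vanishes near $0$ and is uniformly close to the identity on $[-1,1]$. By Lemma \ref{twist}, it is enough to find invariant webs on $\Sigma\times S^1$ whose vertical sets have interior points.

For $g=0$, take linear forms $\ell_j$ of norm one on $\R^3$, any three of them independent. On $S^2\times S^1$ the forms $d\ell_j+\ell_jdt$ are in general position, as in the proof of Theorem \ref{sphere}. Hence so are the forms $d\ell_j+\rho_0(\ell_j)dt$.

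For $g=1$, use angular coordinates $(u,v,t)$ on $T^3$, choose $\la_1,\ldots,\la_d$ distinct modulo $\pi$, and consider
\begin{equation}\label{rot}
du+\sin(u-\la_j)\bigl(\cos\la_j\,dv+\sin\la_j\,dt\bigr).
\end{equation}
For each $u$, the functions $1$, $\sin(u-\la)\cos\la$ and $\sin(u-\la)\sin\la$ of $\la$ span the same space as $1$, $\cos2\la$ and $\sin2\la$. So the forms \eqref{rot} are in general position. Replace $\sin(u-\la_j)$ by $\rho_0(\sin(u-\la_j))$.

For $g\geq2$ and $d=4$, take $d\theta_j+\rho_0(\sin\theta_j)dt$ with $\theta_j$ from Lemma \ref{genus2}, and pull these forms back by a connected covering of degree $g-1$ of the base.

In all three cases the forms are integrable by \eqref{int}, and their vertical sets have interior points.

Conversely, let $M$ carry a symmetric $d$-web with $d\geq4$. Local defining forms with $\omega_4=\omega_1+\omega_2+\omega_3$ are unique up to a common factor. The symmetry flow therefore preserves the conformal class of $\omega_1^2+\omega_2^2+\omega_3^2$. By the Ferrand--Obata theorem \cite{Fe,Ob}, the identity component of the conformal group of a closed Riemannian 3-manifold is compact, unless the manifold is conformal to the round sphere. The sphere is on our list. In the other case the closure of the flow is a torus, so some effective circle action preserves each foliation.

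This action is free. Indeed, if an element fixes a point, its differential there preserves four planes in general position, so it is a scalar. The element is an orientation-preserving isometry of an invariant metric. Hence the scalar is $1$ and the element is the identity. Thus $M$ is a principal circle bundle, with orientable base because $M$ is orientable. If $d\geq5$, Lemma \ref{five} gives $g\leq1$. \hfill$\Box$

\begin{remark}
The count in Step 4 shows where the threshold comes from. For a quadrilateral it would read $4w\geq2w-2$, which permits a saddle, $w=-1$. For a pentagon it does not.
\end{remark}

\section{Torus bundles and model geometries}\label{sec:torus}
After the cut-off $\rho_0$ is applied, each foliation in \eqref{rot} is tangent to the tori $u=\mathrm{const}$ on certain bands. Across such a band its slope can be changed without affecting integrability. Many small changes of this kind produce an arbitrary monodromy.

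\begin{proposition}\label{torus}
Every orientable torus bundle over the circle carries a $d$-web for every $d$.
\end{proposition}
\begin{proof}
Write $M=(\R\times T^2)/(u,y)\sim(u+1,Ay)$ with $A\in SL(2,\Z)$. Choose a smooth map $P\colon\R\to GL^+(2,\R)$ with $P(u+1)A=P(u)$. Then $(du,P(u)dy)$ is a coframe on $M$.

Let $\la_j$ and $\rho_0$ be as in the case $g=1$ above, and put $c_j=(\cos\la_j,\sin\la_j)$. For a positive integer $n$ set $f_j(u)=\rho_0(\sin(2\pi nu-\la_j))$. This function vanishes on intervals spaced $1/(2n)$ apart. Hence there is a smooth function $s_j$ with
\[
s_j(u+1)=s_j(u)+1,\qquad |s_j(u)-u|\leq1/n,\qquad f_js_j'=0.
\]
The forms
\[
\omega_j=du+f_j(u)\,\bigl\langle c_j,P(s_j(u))\,dy\bigr\rangle
\]
descend to $M$. They are integrable, because $\omega_j\wedge d\omega_j$ contains the factor $f_j^2s_j'$.

If $s_j(u)$ is replaced by $u$, their determinants in the above coframe are bounded away from zero independently of $n$, by the case $g=1$. Moreover, the periodic matrices $P(s_j(u))P(u)^{-1}$ tend uniformly to the identity as $n\to\infty$. So the $\omega_j$ are in general position for large $n$.
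\end{proof}

If $A$ is hyperbolic, then $M$ is not a circle bundle, and by Theorem \ref{class} none of its webs with $d\geq4$ is symmetric. Combining our constructions with the homogeneous examples gives the following.

\begin{proposition}
Let $M$ be a closed 3-manifold modelled on a Thurston geometry other than $H^3$. Then a finite cover of $M$ carries a 4-web. If the geometry is not $H^2\times\R$ either, then a finite cover carries $d$-webs for all $d$.
\end{proposition}
\begin{proof}
By the classification of geometric manifolds \cite{Sc}, $M$ is finitely covered by $S^3$, by $S^2\times S^1$, by an orientable torus bundle, or by a principal circle bundle over an orientable surface of genus at least two. Theorem \ref{class} and Proposition \ref{torus} give the first assertion. They also give the second, except for circle bundles with $g\geq2$ and nonzero Euler number.

Any two such bundles have a common finite cover. To see this, pull them back to a common base. Both are then covered fibrewise by the bundle with Euler number one, up to orientation. It therefore suffices to treat one compact quotient $\Gamma\backslash PSL(2,\R)$. There, any $d$ distinct Borel subalgebras define a left-invariant $d$-web, since they are tangent planes to the null cone of the Killing form.
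\end{proof}

These arguments leave open the existence of 4-webs on closed hyperbolic manifolds and on nontrivial connected sums, and of non-symmetric 5-webs on $\Sigma\times S^1$ for $g\geq2$.

\end{document}
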